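\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}\nolimits}

\title{Polynomials with zeros of high order on the diagonals
and the densest states of projection Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\bf Abstract.} We study the least degree of a symmetric polynomial in
many variables which vanishes to order $p$ whenever $k$ of the variables
coincide. It gives the highest density of a zero energy state of a $k$-body
quantum Hall projection Hamiltonian. We find this density for $k=4,5$ and all
$p$, and compute it for all the entries left blank in the table of Simon, Rezayi
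and Cooper. In particular, their Gaffnian conjecture is false: the filling
fraction in question is $3/4$ and not $2/3$.

For polynomials with no symmetry condition the problem is solved for all $k$ and
$p$ in terms of Farey fractions. It follows that in the symmetric case the answer
is eventually periodic in $p$ for every $k$.}

\section{Introduction}

In 1983 Laughlin \cite{La} proposed the powers of
$\Delta=\prod_{i<j}(x_i-x_j)$ as wave functions for the fractional quantum Hall
effect. They are the polynomials of least degree with a prescribed order of zero
when two variables meet, and hence the densest zero energy states of a simple
Hamiltonian \cite{Hal}. The Pfaffian state of Moore and Read \cite{MR} and the
states of Read and Rezayi \cite{RR} have a similar description: they are the
symmetric polynomials of least degree vanishing when $k$ variables meet.

In 2006 Simon, Rezayi and Cooper \cite{SRC} posed the general problem. Consider
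the nonzero symmetric polynomials in $n$ variables which vanish to order at least
$p$ when $k$ variables coincide. These are the zero energy states of the
projection Hamiltonian $P_k^p$. Let $N_n(k,p)$ be the least possible degree of
such a polynomial in one variable. One has to find the highest {\it filling
fraction}
$$
\nu(k,p)=\limsup_{n\to\infty}\frac{n}{N_n(k,p)} .
$$
In \cite{SRC}, where $k$ is denoted by $g+1$, the answer was given for $k\le3$
and for $p\le4$. Their Table I covers $k\le 7$, $p\le13$, and its 36 entries with
$k\ge4$, $p\ge5$ are blank. For the first two of them, $k=4$ and $p=5,6$, they
made the {\it Gaffnian conjecture}: the densest state is the Gaffnian of
\cite{SRCB}, so that $\nu=2/3$. They asked whether new states appear in the rest
of the table. They also observed that for $k=3$ raising $p$ by $k(k-1)$ just
multiplies the densest state by $\Delta^2$, and asked whether this is general.

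In the present paper we find $\nu$ for all 36 entries and determine $\nu(4,p)$
and $\nu(5,p)$ for every $p$. The Gaffnian conjecture fails, and states with the
filling fractions $7/12$, $4/7$, $6/11$, $15/14$ and $12/11$, among others, turn
out to be optimal. The periodicity in $p$ holds for the filling fractions when
$k=4,5$, and for every $k$ when $p$ is large. We do not obtain a formula for
$\nu(k,p)$ valid for all $k$ and $p$.

Such a formula does exist if the symmetry is not required. For $p=1$ this version
of the problem was solved by Li and Li \cite{LL}, who related it to Tur\'an's
theorem. For products of differences and any $p$ it is a Tur\'an problem for
weighted graphs, of the kind solved by F\"uredi and K\"undgen \cite{FK}. We show
that asymptotically no other polynomial does better than these products.

Our lower estimates for the degree start from the restriction to multiple
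diagonals due to Feigin and Stoyanovsky \cite{FS}. An additional zero condition
raises the exponents in such a restriction, as in \cite[Section 7]{KMSV}. We
iterate this procedure, merging clusters of variables into larger ones. A single
merging step resembles the linking of quivers in \cite{EKL}, and the sequence of
vanishing orders which we use is the pattern of zeros of Wen and Wang \cite{WW}.
Our constructions extend the symmetrization formulas of \cite{CGT} and
\cite{SRCB} to groups of variables of unequal sizes.

The paper is organized as follows. In Section 2 we state the results. The lower
estimates are proved in Section 3, and the polynomials attaining them are
constructed in Section 4. Section 5 deals with periodicity. In the last section
we derive some consequences for arbitrary $k$.

\section{Symmetric polynomials and orders of zero on the diagonals}

Let $F\in\mathbb{C}[x_1,\dots,x_n]$ be nonzero. We denote by $N(F)$ its largest
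degree in a single variable. The {\it order} of $F$ on a set $J$ of at least two
variables is the largest $s$ such that $F$ lies in the $s$-th power of the ideal
generated by the differences of these variables. The order is additive on
products. For a product of differences it is the number of factors with both
variables in $J$.

Let $s_j=s_j(F)$ be the least order of $F$ on a set of $j$ variables, and put
$s_0=s_1=0$. This sequence is nondecreasing. For $k\ge2$ and $p\ge1$ our zero
condition is
\begin{equation}\label{ZC}
s_k(F)\ge p .
\end{equation}
Thus $N_n(k,p)$ is the minimum of $N(F)$ over the symmetric $F\ne0$ satisfying
(\ref{ZC}). It is convenient to use also
$$
c(k,p)=1/\nu(k,p)=\liminf_{n\to\infty}N_n(k,p)/n .
$$

Our main result is the following.

\begin{thm}\label{thm:main}
$(i)$ The filling fraction $\nu(k,p)$ takes the following values.
{\small
$$
\renewcommand{\arraystretch}{1.4}\setlength{\arraycolsep}{3.5pt}
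\begin{array}{c|cccccccccccccc}
k\backslash p&1,2&3,4&5&6&7&8&9&10&11&12&13&14&15&16\mbox{--}20\\ \hline
4&\frac32&1&\frac34&\frac34&\frac7{12}&\frac47&\frac12&\frac12&\frac12&\frac12&\frac38\\
5&2&\frac32&\frac76&1&1&1&\frac45&\frac34&\frac23&\frac23&\frac47&\frac47&\frac6{11}&\frac12\\
6&\frac52&2&\frac32&\frac32&\frac54&\frac54&\frac{15}{14}&1&1&1&\frac56\\
7&3&\frac52&2&2&\frac53&\frac32&\frac32&\frac32&\frac54&\frac54&\frac{12}{11}
\end{array}
$$}

$(ii)$ For $k=4,5$ and all $p\ge1$ we have $c(k,p+k(k-1))=c(k,p)+2$.

In all these cases the sequence $n/N_n(k,p)$ converges.
\end{thm}

\begin{remark}\label{rem:gaf}\normalfont
Let $\Sym$ denote the sum over all permutations of the variables. The polynomial
$$
\Sym\ \Delta(x_1,\dots,x_{2m-1})^2\,\Delta(x_{2m},\dots,x_{3m-1})^4
$$
is a sum of squares of real polynomials, so it is not zero. It has $s_4\ge6$, and
its degree in each of the $n=3m-1$ variables is at most $(4n-8)/3$. The Gaffnian
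has degree $3n/2-3$. So the Gaffnian conjecture fails already for $n=8$, where
these numbers are $8$ and $9$.
\end{remark}

Now arrange the fractions $j/i$ with $1\le i\le k-1$, $j\ge1$ in nondecreasing
order, keeping repetitions, and let $\gamma(k,p)$ be the $p$-th of them.
Equivalently,
$$
\gamma(k,p)=\min\Big\{\gamma\ ;\ \sum_{i=1}^{k-1}\lfloor i\gamma\rfloor\ge p\Big\}.
$$

\begin{thm}\label{thm:farey}
Let $k\ge2$, $p\ge1$. The minimum of $N(F)$ over all nonzero polynomials
satisfying $(\ref{ZC})$, not necessarily symmetric, is $\gamma(k,p)\,n+O(1)$. For
symmetric polynomials
\begin{equation}\label{SAND}
\gamma(k,p)(n-k+1)\ \le\ N_n(k,p)\ \le\ 2\gamma(k,\lceil p/2\rceil)\,n+O(1).
\end{equation}
\end{thm}

The next lemma will be used throughout.

\begin{lem}\label{lem:step}
$(i)$ For any $F\ne0$ and $1\le j<n$ we have $(n-j)(s_{j+1}-s_j)\le jN(F)$.

$(ii)$ If $F$ is symmetric in a set of variables, then its order on this set is
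not equal to $1$.
\end{lem}

\begin{proof}
(i) Take a set $J$ of $j$ variables on which the order is $s_j$, and substitute
$x_i=y+\epsilon u_i$ for $x_i\in J$. The coefficient of $\epsilon^{s_j}$ is
nonzero and has degree at most $jN(F)$ in $y$. For each of the $n-j$ variables
$x_l\notin J$, the substituted polynomial lies in $(\epsilon,y-x_l)^{s_{j+1}}$.
Hence this coefficient is divisible by $(y-x_l)^{s_{j+1}-s_j}$.

(ii) On the diagonal the first derivatives in these variables are equal to each
other. If $F$ vanishes there, their sum is zero.
\end{proof}

In particular, if $c$ is fixed, $N(F)\le cn+O(1)$ and $n$ is large, then
\begin{equation}\label{STEP}
s_{j+1}\le s_j+\lfloor jc\rfloor\qquad(1\le j<k).
\end{equation}

\section{Lower estimates for the degree}\label{LOWER}

In this section we bound $c(k,p)$ from below. The bounds will be shown to be
sharp in Section \ref{CONST}.

For a nonzero polynomial $G$ let $\|G\|$ be the sum of its degrees in all its
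variables. This quantity is additive on products, and does not increase when
variables are set equal. For two variables $y,w$ we denote by $(y,w)$ the
exponent of $y-w$ in $G$. Then $\|G\|\ge\sum_{y\ne w}(y,w)$, the sum being over
ordered pairs.

Let $Q\neq 0$ be symmetric in $b$ of its variables, and let $\lambda$ be a
partition of $b$. We obtain $Q_\lambda$ by splitting these variables into blocks
of sizes $\lambda_1,\lambda_2,\dots$ and setting all variables of the $i$-th
block equal to $y_i$. If $\lambda$ is the lexicographically largest partition
with $Q_\lambda\ne0$, we call $Q_\lambda$ the {\it maximal restriction} of $Q$.

\begin{lem}[\cite{FS}]\label{lem:gordon}
The maximal restriction is divisible by
$\prod_{i<j}(y_i-y_j)^{2\min(\lambda_i,\lambda_j)}$.
\end{lem}

\begin{proof}
Let $\lambda_i\ge\lambda_j$, and specialize all the blocks except these two. By
maximality the result vanishes when $\lambda_i+1$ of the remaining
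$\lambda_i+\lambda_j$ variables coincide. By Lemma \ref{lem:step}(ii) it does so
to order at least $2$. Hence after we specialize the $i$-th block it is divisible
by $(y_i-x)^2$ for each variable $x$ of the $j$-th block.
\end{proof}

If $t_i$ is the number of blocks of size at least $i$, then $\sum t_i=b$ and
\begin{equation}\label{LAYER}
\sum_{i\ne j}2\min(\lambda_i,\lambda_j)=2\sum_i t_i^2-2b .
\end{equation}

\begin{defn}\normalfont
To {\it contract} two variables $y,y'$ of a nonzero polynomial $G$ means to
divide $G$ by $(y'-y)^{(y,y')}$ and then to set both variables equal to a new
variable $z$. We define the {\it size} and the {\it depth} of $z$ by
$$
m(z)=m(y)+m(y'),\qquad e(z)=e(y)+e(y')+(y,y').
$$
The original variables $x_i$ have size $1$ and depth $0$.
\end{defn}

Up to a constant, a contraction is the differentiation in $y'$, repeated
$(y,y')$ times, followed by the restriction to $y=y'$. So if $G$ is obtained from
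$F$ by contractions, each variable $y$ of $G$ comes with a block of $m(y)$
original variables and with an operator $D_y$. This operator is a differential
operator of order $e(y)$ with constant coefficients in the variables of the
block, followed by setting them equal to $y$. The operators for different blocks
commute, and $G=(\prod_yD_y)F$. The maximal restriction of $F$ is obtained by
contractions, and all its variables have depth $0$.

\begin{lem}\label{lem:rules}
Let $G$ be obtained by contractions from a symmetric polynomial $F$. Then
$\|G\|\le nN(F)$, and the following rules hold.

$(a)$ Contracting $y,y'$ to $z$ does not lower the exponents between the other
variables, and gives $(z,w)\ge(y,w)+(y',w)$.

$(b)$ If $y$ and $w$ are built by the same contractions with the same exponents,
then $(y,w)$ is even.

$(c)$ If $e(w)=0$, $1\le j\le m(w)$ and $s_{m(y)+j}(F)-e(y)\ge\sigma$, then
$$
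(y,w)\ge\sigma+(m(w)-j)\lceil\sigma/j\rceil .
$$
\end{lem}

\begin{proof}
The bound for $\|G\|$ and rule (a) are clear. In (b) the polynomial $G$ is
symmetric in $y$ and $w$.

For (c) expand $D_yF$ in the powers of $x-y$, where $x$ runs over the block of
$w$. The polynomial $D_yF$ has order at least $\sigma$ on any set formed by $y$
and $j$ of these variables. So in each monomial any $j$ exponents have sum at
least $\sigma$. The $j$-th smallest exponent is then at least
$\lceil\sigma/j\rceil$, and the degree of the monomial is at least the stated
number. This gives the required divisibility of $D_wD_yF$. The remaining
operators do not involve $y$ and $w$.
\end{proof}

\begin{prop}\label{prop:lower}
For each entry of the table with $p\le k(k-1)$, the number $\nu(k,p)$ does not
exceed the listed value.
\end{prop}

\begin{proof}
Since $\nu(k,p)$ is nonincreasing in $p$, it is enough to treat the first of the
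equal entries in a row. Suppose that the claim fails. Then there is a number $c$,
strictly less than the inverse of the listed value, such that for arbitrarily
large $n$ some symmetric $F\ne0$ satisfies (\ref{ZC}) and $N(F)\le cn$. We use
(\ref{STEP}) and Lemma \ref{lem:step}(ii) without further comment.

\medskip
{\it Case A: entries which need no restriction.}
Let $p=2j-1$ with $3j\le k+2$, put $r=k-j$, and let $c<2/r$. Then
$\lfloor ic\rfloor\le1$ for $i\le r$, so $s_{r+1}=0$. Also
$\lfloor ic\rfloor\le 2$ for $i\le k-1$, because $k-1\le3r/2$. Hence
$s_k\le2(j-1)<p$, a contradiction. This settles $p=1,3$ and $(k,p)=(7,5)$.

If $c<1$, then $s_3=0$, $s_5\le5$ and $s_6\le9$. If $c<2$, then $s_2=0$,
$s_4\le8$ and $s_5\le15$. This settles $(5,6)$, $(6,10)$, $(4,9)$ and $(5,16)$.

\medskip
In the remaining cases we start from the maximal restriction $G$ of $F$. If
$s_{r+1}>0$, then all its variables have size at most $r$. We call the variables
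of sizes $1$ and $2$ the variables of types $A$ and $B$. We write $(A,B)\ge2$,
for example, if this holds for any two variables of these types.

\medskip
{\it Case B: entries for which the maximal restriction suffices.}
The exponent between variables of sizes $i$ and $j$ is at least
$K_{ij}=2\min(i,j)$. Rules (c) and (b) allow us to raise some of the $K_{ij}$ as
shown below. The last column is the resulting lower bound for $\|G\|$, up to
$O(n)$. As in (\ref{LAYER}), $t_i$ is the number of variables of size at
least $i$.
{\footnotesize
$$
\renewcommand{\arraystretch}{1.35}\setlength{\arraycolsep}{3pt}
\begin{array}{c|c|l|l|l}
(k,p)&c<&\mbox{forced orders}&\mbox{raised exponents}&\mbox{bound}\\ \hline
(4,5)&4/3&s_3>0&K_{22}=6&2t_1^2+4t_2^2\\
(4,8)&7/4&s_3\ge3&K_{12}=3,\ K_{22}=8&2t_1^2+2t_1t_2+4t_2^2\\
(5,5)&6/7&s_4>0&K_{23}=5,\ K_{33}=8&2t_1^2+2(t_2^2+t_2t_3+t_3^2)\\
(6,5)&2/3&s_5>0&K_{34}=8,\ K_{44}=12&2t_1^2+2t_2^2+2(t_3+t_4)^2\\
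(6,7)&4/5&s_4>0&K_{33}=8&2t_1^2+2t_2^2+4t_3^2\\
(6,9)&14/15&s_4>0,\ s_5\ge5&K_{23}=5,\ K_{33}=10&2t_1^2+2t_2^2+2t_2t_3+4t_3^2\\
(7,7)&3/5&s_5>0&K_{34}=7,\ K_{44}=10&2t_1^2+2t_2^2+2(t_3^2+t_3t_4+t_4^2)\\
(7,8)&2/3&s_5>0&K_{34}=8,\ K_{44}=12&2t_1^2+2t_2^2+2(t_3+t_4)^2
\end{array}
$$}%
For instance, in the row $(6,5)$ rule (c) with $m(y)=4$, $j=2$, $\sigma=5$ gives
the exponents $8$ and $11$, and rule (b) raises $11$ to $12$. We have
$\sum t_i=n$ and
$$
2(u^2+uv+v^2)\ge\tfrac32(u+v)^2,\qquad 2u^2+2uv+4v^2\ge\tfrac74(u+v)^2 .
$$
Together with the inequality $\sum u_i^2/\nu_i\ge(\sum u_i)^2/\sum\nu_i$, this
shows that each bound is at least $n^2$ times the number in the second column.
This contradicts $\|G\|\le cn^2$.

Three more entries follow. For $(5,9)$ with $c<5/4$, and for $(5,10)$ with
$c<4/3$, we get $s_4\ge5$, which is excluded by the row $(4,5)$. For $(7,11)$
with $c<4/5$ we get $s_6\ge7$, which is excluded by the row $(6,7)$.

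\medskip
{\it Case C: the entries $(4,7)$ and $(5,13)$.}
In both cases $c<7/4$, so $s_4\ge7$ and $s_3>0$. Thus only the types $A,B$ occur,
and $(A,A)\ge2$, $(A,B)\ge2$, $(B,B)\ge8$.

As long as there is a pair of variables of types $A,B$ with exponent exactly $2$,
we contract it to a variable of a new type $T$, of size $3$ and depth $2$. At
each stage $(T,A)\ge5$ by (c) and $(T,B)\ge10$ by (a). Applying (a) at the moment
when the later of two variables of type $T$ is created, we get $(T,T)\ge15$, and
then $(T,T)\ge16$ by (b). When the process stops, $(A,B)\ge3$.

Let $a,b,t$ be the final numbers of variables of the three types, so that
$n=a+2b+3t$. Then $cn^2+O(n)$ is at least
\begin{multline*}
2a^2+8b^2+16t^2+6ab+10at+20bt\\
=\tfrac{12}{7}n^2+\tfrac1{14}\big(3(a-2b)^2+(a-2t)^2+4(b-t)^2\big).
\end{multline*}
So $c\ge12/7$, which settles $(4,7)$. If $s_5\ge13$, then $(T,B)\ge11$ by (c).
The form increases by $2bt$ and becomes $\frac74n^2+\frac14(a-2b-t)^2$. This
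settles $(5,13)$.

\medskip
{\it Case D: the entries $(5,11)$, $(5,15)$ and $(6,13)$.}
Here $c<3/2$, $c<11/6$ and $c<6/5$ respectively. In all three cases $s_3>0$. In
the first case $s_4\ge6$, and in the second case $s_3\ge3$, $s_4\ge8$. Let $G$
have $a$ variables $x$ of type $A$ and $b$ variables $y$ of type $B$, so that
$n=a+2b$. Then
$$
G=\Delta(x)^2\,\Delta(y)^{\kappa}\prod_{i,j}(x_i-y_j)^{d}\cdot Q,
$$
where $(d,\kappa)=(2,6),(3,8),(2,4)$ respectively and $Q$ is a polynomial
symmetric in the variables $y$.

In the first two cases $\kappa+2d<s_5$, so $Q$ vanishes when two of the $y$'s
coincide with one $x$. Take the maximal restriction of $Q$ in the variables $y$,
and let it have $t\le b$ blocks. As in the proof of (c), a block of size $i$ has
exponent at least $i-1$ with each $x$. Using (\ref{LAYER}) we obtain
$$
cn^2+O(n)\ \ge\ 2a^2+2dab+\kappa b^2+2t^2+2a(b-t).
$$
In the first case the right hand side is $\frac32n^2+\frac12(a-2t)^2$. In the
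second case it is
$$
2n^2-2at+2t^2\ge2n^2-2nt+6t^2\ge\tfrac{11}6n^2,
$$
since $a\le n-2t$.

In the third case $3\kappa<s_6$, so $Q$ vanishes when three of the $y$'s
coincide. The blocks of its maximal restriction have size at most $2$, and
(\ref{LAYER}) gives $\|Q\|\ge b^2-2b$. Hence
$cn^2+O(n)\ge2(a+b)^2+3b^2\ge\frac65n^2$. In all three cases we have a
contradiction.

\medskip
{\it Case E: the entry $(7,13)$.}
Here $c<11/12$, so $s_6\ge8$ and $s_4\ge2$. The variables of $G$ have the types
$A$, $B$ and a type $C$ of size $3$. We have $(A,A),(A,B),(A,C)\ge2$,
$(B,B),(B,C)\ge4$ and $(C,C)\ge8$.

First we contract pairs of types $B,C$ with exponent exactly $4$ as long as
possible. The new variables, of type $V$, have size $5$ and depth $4$. Rule (a)
gives $(V,A)\ge4$. Rule (c) with $j=2$, $\sigma=9$ gives $(V,B)\ge9$ and
$(V,C)\ge14$. So $(V,V)\ge24$ by (a) and (b). At the end $(B,C)\ge5$.

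Next we divide the resulting polynomial by the eighth power of the Vandermonde
product of the variables of type $C$, and find the blocks of the maximal
restriction of the quotient in these variables. We contract each block of $i$
variables to a variable of type $C_i$. Then $(C_i,C_j)\ge8ij+2\min(i,j)$ by Lemma
\ref{lem:gordon}, and $(C_i,V)\ge14i$ by (a).

To estimate the remaining exponents, apply to $F$ only the operator belonging to
one variable $y$ of type $C_i$. That is, specialize $i$ triples to
$y_1,\dots,y_i$, divide by $\Delta(y_1,\dots,y_i)^8$ and put $y_1=\dots=y_i=y$.
Let $x$ be one of the other original variables. Before the last step the
polynomial is divisible by $\prod_l(y_l-x)^2$. The quotient vanishes when two of
the $y_l$ are equal to $x$, because $s_7>8+2+2$. So, as in Case D, the final
result is divisible by $(y-x)^{2i+(i-1)}$.

Hence $(C_i,A)\ge3i-1$ and $(C_i,B)\ge6i-2$. Moreover, for $i=4$ the result must
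be zero, since $11(n-12)>12N(F)$ for large $n$. So there are no blocks with
$i\ge4$.

The exponents between the types $A,B,C_1,C_2,C_3,V$ are therefore bounded below
by the matrix
$$
K=\begin{pmatrix}
2&2&2&5&8&4\\
2&4&5&10&16&9\\
2&5&10&18&26&14\\
5&10&18&36&52&28\\
8&16&26&52&78&42\\
4&9&14&28&42&24
\end{pmatrix}.
$$
Its leading principal minors are $2,4,14,33,30,20$, so it is positive definite.
For $w=(0,3,0,1,0,0)^T$ we have $w^TKw=132$ and $Kw=(11,22,33,66,100,55)^T$. The
last vector is componentwise at least $11$ times the vector of sizes
$(1,2,3,6,9,5)^T$. If $v$ lists the numbers of variables of the six types, the
Cauchy--Schwarz inequality gives
$$
cn^2+O(n)\ge v^TKv\ge\frac{(v^TKw)^2}{132}\ge\frac{11}{12}n^2 .
$$
This contradiction completes the proof.
\end{proof}

\section{Construction of polynomials of small degree}\label{CONST}

By a {\it family of filling} $\nu$ we mean a sequence of nonzero polynomials $F_n$
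in $n$ variables with $N(F_n)\le n/\nu+O(1)$. It is enough to construct $F_n$ for
the multiples $n$ of a fixed number, because superfluous variables can be given
generic numerical values.

\begin{lem}\label{lem:sum}
Suppose that there are families of fillings $\nu'$ and $\nu''$ with
$s_j\ge s_j'$ and $s_j\ge s_j''$ respectively. Then there is a family of filling
$\nu'+\nu''$ with
$$
s_j\ge\min_{0\le i\le j}(s_i'+s_{j-i}'').
$$
If both families consist of products of differences, or both consist of symmetric
polynomials, the new family can be chosen of the same kind.
\end{lem}

\begin{proof}
Split the variables into two groups in the ratio $\nu':\nu''$, up to $O(1)$, and
multiply the two polynomials taken in these groups. In the symmetric case apply
$\Sym$ to the product. To see that the result is nonzero, map
$x_1^{i_1}\cdots x_n^{i_n}$ to
$e_{i_1}\cdots e_{i_n}\in\mathbb{C}[e_0,e_1,\dots]$. This linear map is injective
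on symmetric polynomials. It takes our polynomial to $n!$ times the product of
the images of the two factors.
\end{proof}

The following lemma is a form of the weighted Tur\'an construction
(cf. \cite{FK}).

\begin{lem}\label{lem:farey}
For every rational $\gamma>0$ there is a family of products of differences of
filling $1/\gamma$ with $s_j\ge\sum_{i=0}^{j-1}\lfloor i\gamma\rfloor$.
\end{lem}

\begin{proof}
For $\gamma=1$ take $\Delta$. Multiplication by $\Delta$ takes us from $\gamma$
to $\gamma+1$.

Now apply Lemma \ref{lem:sum} to the family for $\gamma$ and to $\Delta$. The new
filling is $1/\gamma+1$. The new $s_j$ is at least the sum of the $j$ smallest
terms in the union, with repetitions, of the sequences $\lfloor i\gamma\rfloor$
and $i$, where $i\ge0$. For an integer $t\geq 0$ this union has
$\lceil t/\gamma\rceil+t=\lceil t(1/\gamma+1)\rceil$ terms less than $t$. So it
is the sequence $\lfloor i\gamma'\rfloor$ with $\gamma'=\gamma/(1+\gamma)$.

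By Euclid's algorithm these two operations lead from $1$ to every positive
rational number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:farey}]
If $F$ satisfies (\ref{ZC}), Lemma \ref{lem:step}(i) gives
$$
p\le\sum_{j=1}^{k-1}\Big\lfloor\frac{jN(F)}{n-k+1}\Big\rfloor ,
$$
so $N(F)\ge\gamma(k,p)(n-k+1)$. By Lemma \ref{lem:farey} this bound is attained
up to $O(1)$. For the upper bound in (\ref{SAND}) take $\Sym G^2$, where $G$ is
the product given by Lemma \ref{lem:farey} for
$\gamma=\gamma(k,\lceil p/2\rceil)$. It is nonzero, being a sum of squares of
real polynomials.
\end{proof}

These sums of squares are not always optimal, and we need one more construction.
Split the variables into classes $X_\alpha$, take a symmetric matrix $K$ of
nonnegative integers with even diagonal, and form the product of Halperin type
\cite{Halp}
$$
\prod_\alpha\Delta(X_\alpha)^{K_{\alpha\alpha}}
\prod_{\alpha<\beta}\ \prod_{x\in X_\alpha,\ y\in X_\beta}(x-y)^{K_{\alpha\beta}}.
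$$
Match the variables of $X_2$ with distinct variables of $X_1$. If there are four
classes, also match the variables of $X_4$ with distinct variables of $X_3$. In
our examples a matched pair has exponent $1$. We remove these factors, as in the
formula for the Gaffnian \cite{SRCB}, and denote the remaining product by $\Psi$.

\begin{prop}\label{prop:states}
For the following data, where $t\ge1$, the polynomials $\Sym\Psi$ are nonzero and
form a family with the indicated filling and orders.
{\small
$$
\renewcommand{\arraystretch}{2.1}\setlength{\arraycolsep}{4pt}
\begin{array}{c|c|c|c|c}
&K&\mbox{sizes of classes}&\nu&\mbox{orders}\\ \hline
\mathrm{I}_1&\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)&(t,t)&2/3&s_3\ge3,\ s_4\ge6,\ s_5\ge12\\
\mathrm{I}_2&\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)&(3t,t)&4/7&s_3\ge3,\ s_4\ge8,\ s_5\ge14\\
\mathrm{I}_3&\left(\begin{smallmatrix}2&1\\1&6\end{smallmatrix}\right)&(5t,t)&6/11&s_5\ge15\\
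\mathrm{II}&\left(\begin{smallmatrix}2&1&2\\1&4&0\\2&0&4\end{smallmatrix}\right)&(4t,2t,t)&7/12&s_4\ge7\\
\mathrm{III}&\left(\begin{smallmatrix}2&1&1&1\\1&2&1&1\\1&1&2&1\\1&1&1&2\end{smallmatrix}\right)&(t,t,t,t)&4/5&s_5\ge9\\
\mathrm{IV}&\left(\begin{smallmatrix}2&1&0&0\\1&4&0&2\\0&0&2&1\\0&2&1&4\end{smallmatrix}\right)&(5t,t,5t,t)&12/11&s_7\ge13
\end{array}
$$}
\end{prop}

\begin{proof}
In each case $K$ takes the vector of sizes to a vector with all entries $n/\nu$.
This bounds the degree. It is enough to check the orders for $\Psi$.

In case $\mathrm{I}_m$ a set with $i$ variables from $X_1$ and $j$ from $X_2$ has
order at least
$$
f_m(i,j)=i(i-1)+mj(j-1)+ij-\min(i,j),
$$
and this gives the stated values.

In case II a set which also has $l$ variables from $X_3$ has order at least
$f_2(i,j)+2il+2l(l-1)$. For four variables and $l=0,1,2$ this is at least
$8,7,8$, and for $l\ge3$ it is at least $12$.

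In case III five variables form ten pairs. At least one pair lies in a single
class and at most two pairs are matched, so the order is at least $9$.

In case IV seven variables are divided between $X_1\cup X_2$ and $X_3\cup X_4$,
and the order on each part is estimated by $f_2$. A part with at least five
variables gives at least $14$. Parts with three and four variables give at least
$3+8+2=13$ if both $X_2$ and $X_4$ are met. Otherwise they give at least
$\min(6+8,\,3+12)=14$.

To prove that $\Sym\Psi\ne0$, we set blocks of variables equal. A term of
$\Sym\Psi$ survives only if its order on each block is zero.

In cases I and III we take as many blocks of size $2$ as there are matched pairs.
All unmatched pairs have positive exponent. So in a surviving term the blocks are
exactly the matched pairs.

In case IV we take $2t$ blocks of size $3$ and $3t$ blocks of size $2$. A triple
of order zero consists of a variable from $X_1$, a variable from $X_3$, and the
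partner of one of them. So the triples use up $X_2$ and $X_4$, and each pair
consists of a variable from $X_1$ and a variable from $X_3$.

In case II every triple has order at least $2$, with equality only for a matched
pair together with a variable from $X_3$. On each of $t$ disjoint triples we
substitute $(y_i,y_i,y_i+\epsilon_i)$ and take the coefficient of $\epsilon_i^2$.
In a surviving term these triples are of the kind just described, so they use up
$X_3$, and the factor inside each of them contributes $1$. Then we take $t$
blocks of size $2$, which must be the remaining matched pairs.

In every case some term survives, and all surviving terms are obtained from one of
them by permuting blocks of equal size. In this term the exponent between blocks
of equal size is even, and the exponent between blocks of different sizes depends
only on the sizes. So it is the square of a real polynomial times a nonzero
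polynomial invariant under these permutations. The sum of the surviving terms is
therefore nonzero.
\end{proof}

Now we can prove the first part of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The entry $(4,13)$ will follow from part (ii). For the other entries, in view of
Proposition \ref{prop:lower}, it remains to give symmetric families of the listed
fillings. The upper bound in (\ref{SAND}) does this except in the following
cases.

The entries $(4,7)$, $(5,9)$, $(5,15)$ and $(7,13)$ are attained by II, III,
$\mathrm{I}_3$ and IV respectively. The entries $(4,8)$, $(5,13)$ and $(5,14)$
are attained by $\mathrm{I}_2$.

For the last three entries we use Lemma \ref{lem:sum}. The family $\Delta^2$ has
filling $1/2$ and $s_j=j(j-1)$. Combined with $\mathrm{I}_1$ it gives filling
$7/6$ and $s_5\ge5$. Combined with $\mathrm{I}_2$ it gives filling $15/14$ and
$s_6\ge9$. Two copies of it combined with $\mathrm{I}_1$ give filling $5/3$ and
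$s_7\ge7$.

All these families exist for every $n$, so $n/N_n(k,p)$ converges.
\end{proof}

\section{Periodicity and the factor $\Delta^2$}

A symmetric polynomial with $s_2>0$ is divisible by $\Delta^2$. Multiplication by
$\Delta^2$ adds $k(k-1)$ to $s_k$ and $2(n-1)$ to $N$. So the question is whether
a polynomial with $s_2=0$ can be optimal. By (\ref{STEP}), such a polynomial with
$N(F)\le cn+O(1)$ satisfies, for large $n$,
\begin{equation}\label{NONDIV}
s_k\le\sum_{i=2}^{k-1}\lfloor ic\rfloor .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $p=mk(k-1)+r$ with $1\le r\le k(k-1)$. Multiplication by $\Delta^{2m}$ gives
$N_n(k,p)\le(2m+c(k,r))n+O(1)$. We show by induction on $m$ that
$c(k,p)\ge2m+c(k,r)$. Put
$$
\beta=\sum_{i=2}^{k-1}\big(\lceil i\,c(k,r)\rceil-1\big).
$$
For $k=4$ and $r=1,3,5,7,8,9$ the table gives $\beta=2,3,5,8,8,8$. For $k=5$ and
$r=1,3,5,6,9,10,11,13,15,16$ it gives $\beta=2,4,6,6,9,10,11,14,15,15$. Thus
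$\beta\le r+1$ for all $r$.

Let $m\ge1$ and $c<2m+c(k,r)$. Suppose that for arbitrarily large $n$ there is a
symmetric $F\ne0$ with $s_k\ge p$ and $N(F)\le cn$. If $s_2=0$, then
(\ref{NONDIV}) gives $p\le mk(k-1)-2m+\beta<p$. So $F$ is divisible by
$\Delta^2$, and the quotient contradicts the induction hypothesis.
\end{proof}

For large $p$ the same holds for every $k$, and even for the polynomials
themselves.

\begin{thm}\label{thm:period}
Let $k\ge2$ and $p\ge k(k-1)^2$. For all large $n$, every symmetric polynomial
satisfying $(\ref{ZC})$ with $N(F)=N_n(k,p)$ is divisible by $\Delta^2$. In
particular, $c(k,p+k(k-1))=c(k,p)+2$.
\end{thm}

\begin{proof}
Put $c=2\gamma(k,\lceil p/2\rceil)$, so that $N_n(k,p)\le cn+O(1)$ by
(\ref{SAND}). The minimality in the definition of $\gamma$ gives
$\sum_{i=1}^{k-1}(\lceil ic/2\rceil-1)<p/2$, and hence
$$
p>c\binom k2-2(k-1).
$$
If $s_2=0$, then $p\le c\binom k2-c$ by (\ref{NONDIV}). These two inequalities
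imply $c<2(k-1)$, and then $p<k(k-1)^2$, contrary to the assumption. The last
claim follows by applying this to $p+k(k-1)$.
\end{proof}

\section{Some consequences and open questions}

Our estimates determine infinitely many entries in every row, and all but finitely
many entries in every column.

\begin{cor}\label{cor:general}
Let $k\ge2$.

$(i)$ If $p=2j-1$ or $p=2j$, where $1\le j\le(k+2)/3$, then $\nu(k,p)=(k-j)/2$.

$(ii)$ Let $m\ge1$ be an integer, and put $\delta=0$ for even $m$ and
$\delta=\lfloor k/2\rfloor$ for odd $m$. Then $\nu(k,p)=1/m$ for
$$
m\binom k2-k+1<p\le m\binom k2-\delta .
$$

$(iii)$ For all $p\geq 1$ we have $p\le\binom k2\,c(k,p)\le p+2k-1$.
\end{cor}

\begin{proof}
(i) The upper bound for $\nu$ is Case A of Section \ref{LOWER}, which is valid
for all $k$. The lower bound follows from (\ref{SAND}), because
$\gamma(k,j)\le1/(k-j)$.

(ii) For $\gamma<m$ we have
$\sum_{i=1}^{k-1}\lfloor i\gamma\rfloor\le m\binom k2-k+1$, while
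$2\sum_{i=1}^{k-1}\lfloor im/2\rfloor=m\binom k2-\delta$. Now apply (\ref{SAND}).

(iii) This follows from (\ref{SAND}) and the inequalities
$q\le\binom k2\gamma(k,q)\le q+k-1$.
\end{proof}

In (i) the optimum is attained by the Read--Rezayi states, and in (ii) by the
Laughlin states and by the Pfaffian state times an even power of $\Delta$. Part
(iii) shows that $\nu(k,p)\sim\binom k2/p$ when $p/k\to\infty$. As explained in
\cite{SRC}, the corresponding results for fermions are obtained by multiplying by
$\Delta$, which replaces $\nu$ by $\nu/(1+\nu)$.

The exact value of $\nu(k,p)$ for $k\ge6$ remains open outside the table and
Corollary \ref{cor:general}(i),(ii). By Theorem \ref{thm:period} each row is
determined by finitely many of its entries. We do not know whether the
periodicity always starts from $p=1$, as it does for $k\le5$.

Several of the new values belong to the hierarchy of Haldane \cite{Hal}, that is,
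they have continued fraction expansions with even entries:
$$
c(4,8)=2-\frac14,\qquad c(5,15)=2-\frac16,\qquad
c(4,7)=2-\cfrac1{4-\frac12}\,.
$$
It would be interesting to know whether $\nu(k,p)$ is always rational, and
whether it is always attained by symmetrizing a product of differences.

\end{document}
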